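# Sharp ordering threshold and a supersolid phase in the bosonized dissipative Bose–Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice-regularized bosonized action of an incommensurate Bose–Hubbard chain whose sites are coupled to independent baths with spectral exponent $0<s<2$. Renormalization-group calculations predict a Luttinger liquid and a non-superfluid dissipative phase, which meet at weak coupling at $K_c=1-s/2$. We treat this action rigorously, with no truncation. For $K<K_c$, arbitrarily weak dissipation $\alpha$ produces density-wave order. For $K>K_c$ and $s>1/2$, the Luttinger liquid survives weak dissipation, so the threshold is sharp. We prove that $z=2/s$ in every ordered state, and that the order parameter scales as $\alpha^{K/(2-s-2K)+o(1)}$ for $K<\min(K_c,3/4)$. Finally, we show that the two-phase picture is incomplete for this action: at large $K$ and $\alpha$, density-wave order coexists with a nonzero superfluid stiffness.

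## I. Introduction

Integrating out a bath of oscillators leaves a quantum system with an interaction that is long-ranged in imaginary time. In one dimension, such an interaction can stabilize order that quantum fluctuations would otherwise destroy. A basic example is a Luttinger liquid (LL) with one bath coupled to the density at each site.

Perturbative renormalization-group (RG), variational and numerical studies of this problem found a transition to a gapless density wave [1–3]. Bouverot-Dupuis, Grison and Paris [4] connected weak and strong coupling with the functional RG, keeping one harmonic in a second-order derivative expansion. They obtained two phases, separated by a Berezinskii–Kosterlitz–Thouless (BKT) transition at $K_c=1-s/2$. One is the LL. The other is a dissipative fixed point (DFP) with $z=2/s$ and no superfluid stiffness. Later work has added commensurability effects [5,6].

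To our knowledge, the threshold has not been proved from either side. Reflection positivity gives order for $s<1$, but in its standard form it requires strong coupling [7]. Bounds of the McBryan–Spencer type [8,9] cover rapidly decaying couplings, whereas the bath kernel has an infinite second moment. The threshold is an instance of Sak's criterion [10], whose validity for the related isotropic XY model is still disputed [11–13].

In this work, we prove order for all $K<K_c$ and all $\alpha>0$. The main idea is a sum rule for the *cross*-correlation of two block variables, each of which obeys an infrared bound in one direction. For $s>1/2$, which includes the ohmic bath, we prove the converse at weak coupling by a multiscale induction on moments. The same estimates determine the order-parameter exponent and the dynamical exponent. Combined with the Fröhlich–Spencer roughening theorem, they also establish a supersolid phase that is absent from the phase diagrams of Refs. [1–6].

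Section II defines the model, and Sec. III collects the inequalities we use. Section IV states and proves the results, and Sec. V discusses what remains open. Two longer derivations are given in the appendices.

## II. Model

### A. Lattice action

We set the velocity to one and discretize the bosonized action of Ref. [4] in terms of the real field $\theta=2\varphi$. The sites $u=(x,\tau)$ form an $N\times N$ torus, with $N$ a power of two. A *bond* $b$ is a pair of distinct sites with the same $x$. We write $|b|$ for its length and $\theta_b$ for the difference of $\theta$ across it. Configurations have weight $e^{-H}$, where

$$
H=\frac{\mathcal E(\theta)}{8\pi K}-\alpha\sum_b J_b\cos\theta_b,\qquad 
\mathcal E(\theta)=\sum_{\langle uv\rangle}(\theta_u-\theta_v)^2. \tag{1}
$$

The last sum runs over nearest neighbours, and $J_b$ is the periodization of $J(\tau)=|\tau|^{-1-s}$, with $0<s<2$. The additive constant in $\theta$ is uniform modulo $2\pi$.

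The density wave is described by $S_u=e^{i\theta_u}$. By a *state* we mean a limit $N\to\infty$ along a subsequence on which the law of $S$ and the covariances of $\nabla\theta$ converge. All our results hold for every such state. Positive constants $c,C$ may change from line to line.

### B. Observables

Let $p=(q,\omega)\in[-\pi,\pi]^2$, $\int_p=\int d^2p/(2\pi)^2$ and $\Delta(p)=4-2\cos q-2\cos\omega$. We denote by $\mu_A$ the spectral measure of a stationary field $A$, that is, the Fourier transform of $\langle A_u\bar A_0\rangle$. The correlation function and the order parameter $m\ge0$ are

$$
\mathcal C(x,\tau)=\langle S_{x,\tau}\bar S_0\rangle,\qquad 
m^2=\mu_S(\{0\})=\lim_{Q\uparrow\mathbb Z^2}\langle|M_Q|^2\rangle,
$$

where $M_Q$ is the average of $S$ over a square $Q$.

Let $G(p)$ be the propagator of $\theta$. The superfluid stiffness is proportional to the low-frequency limit of $\omega^2G(0,\omega)$ [5]. Accordingly, we call a state *superfluid* if $G(p)\ge c/|p|^2$. The DFP propagator of Ref. [4], $G^{-1}\sim q^2+|\omega|^s$, violates this bound.

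### C. Physical insights

The following heuristics are not used in the proofs. In the LL, $S$ has scaling dimension $K$. The effective bath coupling at scale $r$ is therefore $\alpha r^{2-s-2K}$, which grows when $K<K_c$.

Once $S$ orders, the bath acts on $\theta$ as a self-generated periodic potential. Expanding the cosine around one minimum gives the DFP. That expansion neglects $2\pi$ steps of $\theta$, which leave $S$ unchanged. If these steps proliferate, $\theta$ stays rough while $S$ is ordered, and the state is a supersolid.

## III. Method

### A. Monotonicity

**Lemma 1** (Ginibre [14], Fröhlich–Park [15]). *On a finite-dimensional real vector space, consider the weight $\exp(-\mathcal Q/2+\sum_i z_i\cos\chi_i)$, where $\mathcal Q$ is a positive definite quadratic form, $z_i\ge0$, and the $\chi_i$ are linear forms. For any linear form $\chi$, the expectation $\langle\cos\chi\rangle$ is nonnegative and nondecreasing in $\mathcal Q$ and in each $z_i$. The expectation $\langle\chi^2\rangle$ is nonincreasing in these parameters.*

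We apply the lemma to fields modulo constants. Comparison with $\alpha=0$ gives

$$
\mathcal C(u)\ge c(1+|u|)^{-2K},\qquad G(p)\le 4\pi K/\Delta(p). \tag{2}
$$

The lemma also shows that products of cosines have nonnegative expectation.

### B. Infrared bounds

We need a slightly more general model. Each site of an even torus carries a real variable $\Theta_u$ and an auxiliary variable $\zeta_u$. The $\zeta_u$ are a priori independent and identically distributed. For a bounded $\mathbb C^r$-valued function $\mathbf g$, set $\mathbf S_u=e^{i\Theta_u}\mathbf g(\zeta_u)$ and

$$
H'=\frac{\mathcal E(\Theta)}{2t}-a\sum_{b=\{u,v\}}J_b\,\mathrm{Re}\,(\mathbf S_u\cdot\bar{\mathbf S}_v). \tag{3}
$$

The action (1) is the case $\mathbf g=1$, $t=4\pi K$, $a=\alpha$.

**Lemma 2.** *In every state of (3), and for every real unit vector $\mathbf n$,*

$$
d\mu_{\mathbf n\cdot\mathbf S}\le\frac{C\,d^2p}{a|\omega|^s}\ \text{ on }\{\omega\ne0\},\qquad 
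d\mu_{e^{i\Theta}}\le\frac{Ce^t\,d^2p}{q^2}\ \text{ on }\{q\neq0\},
$$

*where $C$ depends only on $s$.*

The first bound is Gaussian domination [7] in the time direction, with each time slice regarded as one spin. The kernel $J(\tau)\propto\int_0^\infty\Omega^se^{-\Omega|\tau|}d\Omega$ is reflection positive between slices, and so is the nearest-neighbour Gaussian coupling. Each real component of $\mathbf n\cdot\mathbf S$ therefore has Fourier variance at most $1/(a\hat J(\omega))$, where $\hat J(\omega)=\sum_{\tau\ne0}J(\tau)(1-\cos\omega\tau)\asymp|\omega|^s$.

The second bound is a real-valued version of Han's infrared bound for the Villain model [16], which builds on Ref. [17]. Appendix A proves it in the form needed here.

### C. Real and imaginary shifts

Let $h$ be finitely supported, and let $\partial_h=\sum_uh_u\,\partial/\partial\theta_u$. Integration by parts gives $\langle\partial_hF\rangle=\langle F\partial_hH\rangle$ and $\langle|\partial_hH|^2\rangle=\langle\partial_h\partial_{\bar h}H\rangle$. The Cauchy–Schwarz inequality then yields Bogoliubov's inequality,

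$$
|\langle\partial_hF\rangle|^2\le\langle|F|^2\rangle\int_p|\hat h|^2\,\Gamma_0, \tag{4}
$$

$$
\Gamma_0(p)=\frac{\Delta(p)}{4\pi K}+\alpha\sum_{\tau\ne0}J(\tau)\,\mathcal C(0,\tau)(1-\cos\omega\tau).
$$

On the torus, take $h$ to be a plane wave and $F=\sum_u\bar h_u\theta_u$. Since $J$ is summable, $\Gamma_0$ converges uniformly as $N\to\infty$, and we obtain

$$
G\ge1/\Gamma_0. \tag{5}
$$

Now let $h$ be real, and let $F$ be a polynomial in $S,\bar S$ with $F(\theta+ih)=e^{-\gamma}F(\theta)$. Following McBryan and Spencer [8], we shift the contour by $ih$ and take absolute values:

$$
|\langle F\rangle|\le e^{-\gamma+\mathcal E(h)/8\pi K}\,\big\langle|F|\,e^{X_h}\big\rangle,\qquad 
X_h=\alpha\sum_bJ_b(\cosh h_b-1)\cos\theta_b. \tag{6}
$$

Both (4) and (6) pass to the limit $N\to\infty$ because $J$ is summable. The usual next step, $\cos\theta_b\le1$, loses too much for $s<2$. We will keep these cosines and estimate them inductively.

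## IV. Results

### A. Order at arbitrarily weak dissipation

**Theorem 1.** *Let $0<s<2$ and $K'>K>0$. There are $c_1,c_2>0$, depending only on $s,K,K'$, such that for all $\alpha>0$ and all $r=1,2,4,\dots$,*

$$
m\ \ge\ c_1r^{-K'}-c_2\,\alpha^{-1/2}r^{-K_c}. \tag{7}
$$

*In particular, if $K<K_c$, then $m>0$ for every $\alpha>0$. For any $K$, $m>0$ when $\alpha$ is large enough.*

*Proof.* The two consequences follow by taking $K'<K_c$ with $r$ large, and by taking $r=1$. We prove (7) in three steps.

*Step 1: decoupling.* Tile the torus with $r\times r$ boxes $B$. In each box write $\theta_u=\Theta_B+\zeta_u$, where $\Theta_B$ is the box average. For a lattice direction $e$, Cauchy–Schwarz gives

$$
(\Theta_{B+re}-\Theta_B)^2\le r^{-1}\sum_{u\in B}\sum_{j=0}^{r-1}(\theta_{u+(j+1)e}-\theta_{u+je})^2 .
$$

When we sum over $B$, each edge occurs $r$ times, so $\mathcal E(\Theta)\le\mathcal E(\theta)$. Let $\mathcal E_B$ contain only the edges inside $B$. Then $\sum_B\mathcal E_B(\zeta)\le\mathcal E(\theta)$ as well. Therefore

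$$
\frac{\mathcal E(\theta)}{8\pi K}\ \ge\ \frac{\mathcal E(\Theta)}{2t}+\sum_B\frac{\mathcal E_B(\zeta)}{8\pi K'},\qquad 
\frac1t=\frac1{4\pi K}-\frac1{4\pi K'} .
$$

Replace the Gaussian action by the right-hand side, and delete the bonds inside boxes. A bond joining boxes at distance $j\ge1$ has length at most $2rj$, so we may lower its coupling to $aJ(j)$ with $a=\alpha(2r)^{-1-s}$. This comparison holds term by term in the periodization.

The resulting model has the form (3) on the torus of boxes. The $r$ components of $\mathbf S_B$ are the column sums of $S$ in $B$. Denote its state, along a further subsequence, by $\langle\cdot\rangle'$, and define

$$
\sigma_B=r^{-2}\sum_{u\in B}S_u,\qquad \psi_B=e^{i\Theta_B}.
$$

In the rest of the proof, spectral measures refer to $\langle\cdot\rangle'$. Since $|M_Q|^2$ is a positive sum of cosines, Lemma 1 gives $m^2\ge\mu_\sigma(\{0\})$. We also have $\sigma=r^{-3/2}\,\mathbf n\cdot\mathbf S$ with $\mathbf n=r^{-1/2}(1,\dots,1)$. Lemma 2 then gives

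$$
d\mu_\sigma\le A|\omega|^{-s}d^2p\quad(\omega\ne0),\qquad 
d\mu_\psi\le Cq^{-2}d^2p\quad(q\ne0), \tag{8}
$$

where $A=Cr^{s-2}/\alpha$ and $C$ does not depend on $r$ or $\alpha$.

*Step 2: a local lower bound.* We have $\langle\sigma_B\bar\psi_B\rangle'=r^{-2}\sum_{u\in B}\langle\cos\zeta_u\rangle'$. By Lemma 1, this can only decrease when $a$ is set to zero. The field $\zeta$ is then Gaussian with free boundary conditions. Using $1/\Delta(p)\le|p|^{-2}+C$, its average variance is

$$
\frac{4\pi K'}{r^2}\sum_{n\in\{0,\dots,r-1\}^2\setminus\{0\}}\frac1{\Delta(\pi n/r)}\le2K'\log r+C.
$$

Jensen's inequality now gives $\langle\sigma_B\bar\psi_B\rangle'\ge c_1r^{-K'}$.

*Step 3: the sum rule.* The quantity $\langle\sigma_B\bar\psi_B\rangle'$ is the total mass of the cross-spectral measure $\mu_{\sigma\psi}$. This measure satisfies $|\mu_{\sigma\psi}(E)|^2\le\mu_\sigma(E)\mu_\psi(E)$, and the same inequality holds for densities. The measure $\mu_\psi$ has total mass one. We split the Brillouin zone into four parts and use (8).

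- The point $p=0$ contributes at most $m$.
- The line $\omega=0$, $q\ne0$ contributes nothing, since $\mu_\psi$ gives it no mass.
- The region $|q|\le|\omega|$, $\omega\neq0$ contributes at most $\big(2A\int|\omega|^{1-s}d\omega\big)^{1/2}\le C\sqrt A$.
- The region $0<|\omega|<|q|$ contributes at most $C\sqrt A\int_{|\omega|<|q|}|\omega|^{-s/2}|q|^{-1}d^2p\le C\sqrt A$.

Both integrals converge because $s<2$. Thus $c_1r^{-K'}\le m+C\sqrt A$, which is (7). ∎

### B. Stability of the Luttinger liquid

**Theorem 2.** *Let $1/2<s<2$ and $K>K_c$. For each $\kappa$ with $K_c<\kappa<\min(K,3/4)$, there is $\alpha_0>0$ such that for $\alpha\le\alpha_0$ the state is superfluid, $m=0$, and*

$$
c\,\tau^{-2K}\le\mathcal C(0,\tau)\le C\,\tau^{-2\kappa}\qquad(\tau\ge1).
$$

Theorems 1 and 2 show that $K_c=1-s/2$ is the exact weak-coupling threshold for $1/2<s<2$. The proof rests on the following estimate, derived in Appendix B. It controls the correlations for as long as the running coupling is small.

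**Proposition 3.** *Let $0<s<2$ and $0<\kappa<\min(K,3/4)$. There are an integer $L\ge2$ and $\varepsilon>0$, independent of $\alpha$, with the following property. Put*

$$
r_k=L^k,\qquad g_k=\alpha r_k^{2-s-2\kappa},\qquad \Sigma_k=g_0+\dots+g_k,\qquad\Sigma_{-1}=0 .
$$

*If $\Sigma_{k-1}\le\varepsilon$, then $\mathcal C(0,\tau)\le3r_k^{-2\kappa}$ for all $\tau\ge4r_k$, and $m^2\le3r_k^{-2\kappa}$.*

*Proof of Theorem 2.* Since $\kappa>K_c$, the $g_k$ decay geometrically. For small $\alpha$, Proposition 3 therefore applies to every $k$. This gives $m=0$ and the upper bound on $\mathcal C$. The lower bound is (2). Finally, $\sum_{\tau\geq1}\tau^{1-s}\mathcal C(0,\tau)$ converges, so $\Gamma_0(p)\le C|p|^2$. The state is superfluid by (5). ∎

### C. Exponents of the ordered phase

**Theorem 4.** *Let $0<s<2$.*

*(a) If $K<\min(K_c,3/4)$, then*

$$
\lim_{\alpha\to0}\frac{\log m}{\log\alpha}=\frac{K}{2-s-2K}.
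$$

*If $K=K_c$ and $s>1/2$, then $m$ vanishes faster than every power of $\alpha$.*

*(b) Whenever $m>0$, the measure $\mu_S$ has a density $\hat{\mathcal C}$ away from $p=0$, and almost everywhere*

$$
\frac{c}{q^2+|\omega|^s}\le\hat{\mathcal C}(q,\omega)\le\frac{C}{q^2+|\omega|^s},
$$

*with constants that may depend on the state. The density-wave fluctuations thus have $z=2/s$.*

*Proof.* (a) For $K<K'<K_c$ and small $\alpha$, choose in (7) the smallest admissible $r$ with $r^{K_c-K'}\ge2c_2/(c_1\sqrt\alpha)$. This gives $m\ge c\,\alpha^{K'/(2-s-2K')}$.

For $\kappa<K\le K_c$, the $g_k$ grow geometrically. Let $k$ be the first index with $\Sigma_k>\varepsilon$. Then $\alpha r_k^{2-s-2\kappa}\ge c$, and Proposition 3 gives $m\le C\alpha^{\kappa/(2-s-2\kappa)}$. Letting $K'\downarrow K$ and $\kappa\uparrow K$ proves the limit. At $K=K_c$, the exponent in the upper bound diverges as $\kappa\uparrow K$.

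(b) Absolute continuity and the upper bound follow from Lemma 2 applied to (1). For the lower bound, use (4) with $F=\bar M_Q\sum_u\bar h_uS_u$. As $Q\uparrow\mathbb Z^2$, we have $\langle\partial_hF\rangle\to im^2\sum_u|h_u|^2$. Since $|M_Q|\le1$, the function $\phi=|\hat h|^2$ satisfies

$$
m^4\Big(\int_p\phi\Big)^2\le\int\phi\,d\mu_S\ \int_p\phi\,\Gamma_0 .
$$

By uniform approximation, this holds for every continuous $\phi\ge0$. Concentrating $\phi$ at a Lebesgue point gives $\hat{\mathcal C}\ge m^4/\Gamma_0$. Since $\mathcal C\le1$, we have $\Gamma_0\le C(q^2+|\omega|^s)$. ∎

### D. A supersolid phase

**Theorem 5.** *For each $\delta>0$ there is $K_0$ with the following property. For $0<s<2$, $K>K_0$ and all $\alpha$ above some $\alpha_1(K,s)$, we have $m>0$ and*

$$
\frac{4\pi K}{(1+\delta)\Delta(p)}\le G(p)\le\frac{4\pi K}{\Delta(p)}. \tag{9}
$$

*Proof.* Order follows from Theorem 1, and the upper bound is (2). For the lower bound, add $-z\sum_{\langle uv\rangle}\cos(\theta_u-\theta_v)$ to $H$ on the torus and let $z\to\infty$. By Lemma 1, this can only decrease $G$. In the limit, $\theta=2\pi n$ up to a constant, with $n$ integer-valued, and the bath term is constant. The field $n$ has weight $e^{-\beta\mathcal E(n)/2}$ with $\beta=\pi/K$.

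We now use the Fröhlich–Spencer theorem [18], as stated in Theorem 1.1 of Ref. [19]. There is $\beta_0(\delta)>0$ such that for $\beta<\beta_0$, on every even square torus and for every real $f$ of zero sum,

$$
\Big\langle\Big(\sum_uf_un_u\Big)^2\Big\rangle\ge\frac{(f,(-\nabla^2)^{-1}f)}{(1+\delta)\beta}.
$$

With $K_0=\pi/\beta_0$, this gives (9) for every nonzero mode, uniformly in $N$. ∎

This state is not an LL, because it is ordered. It is not the DFP either: $G^{-1}$ has no $|\omega|^s$ term, and the stiffness stays within a factor $1+\delta$ of its bare value. By Theorem 4(b), $e^{i\theta}$ has $z=2/s$ in this state, while by (9), $\theta$ itself has $z=1$.

## V. Conclusion

For the lattice action (1), we proved that arbitrarily weak dissipation orders the chain when $K<1-s/2$, and that this threshold is sharp for $s>1/2$. We also determined two exponents of the ordered phase and found a third phase in which order and superfluidity coexist.

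Several questions remain open. We have not proved stability of the LL for $s\le1/2$, since Appendix B requires $\kappa<3/4$. Nor have we proved three predictions of Ref. [4]: the vanishing of the stiffness for $K<K_c$, the subleading $|\omega|^{1+s/2}$ term, and the BKT form of the transition. The last is consistent with the faster-than-power decay in Theorem 4(a).

Our theorems concern the regularized bosonized action and not the microscopic Hamiltonian. The supersolid occurs at large bare $\alpha$, where the regularization matters because it sets the cost of a $2\pi$ step. Which microscopic chains reach this phase is a separate question.

## Appendix A: Infrared bound in the spatial direction

We prove the second bound of Lemma 2. The key identity (A1) is the real-line analogue of the operator comparison in Ref. [16].

Add a mass term for $\Theta$, to be removed at fixed $N$, and integrate out $\zeta$. The measure becomes a product of positive column weights $w$ and of kernels $T(\Theta,\Theta')\propto\prod_je^{-(\Theta_j-\Theta'_j)^2/2t}$ between adjacent columns. Here $j$ is the time index. As an operator on $L^2(\mathbb R^N)$, $T$ has Fourier multiplier $\prod_j\vartheta(\xi_j)$, where $\vartheta(\xi)=e^{-t\xi^2/2}$.

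Let $U_j$ be multiplication by $e^{i\Theta_j}$, which shifts $\xi_j$ by one, and let $R_j=T^{-1/2}[U_j,T]$. Then

$$
[U_k^*,[U_j,T]]=-R_k^*R_j+\delta_{jk}(e^t-1)\,U_jTU_j^*. \tag{A1}
$$

For $j\ne k$, this follows from the tensor-product form of $T$. For $j=k$, the one-site multipliers of the double commutator and of $R_j^*R_j$ are, respectively,

$$
2\vartheta(\xi)-\vartheta(\xi+1)-\vartheta(\xi-1)
$$

and

$$
\frac{[\vartheta(\xi)-\vartheta(\xi+1)]^2}{\vartheta(\xi+1)}=e^t\vartheta(\xi-1)-2\vartheta(\xi)+\vartheta(\xi+1).
$$

They add up to $(e^t-1)\vartheta(\xi-1)$, as required. The second formula also shows that $R_j$ is bounded.

Two adjacent columns have joint density proportional to $\rho(\Theta,\Theta')T(\Theta,\Theta')$, where $\rho=w(Tw)^{N-1}$ is a positive trace-class operator. Put $F_x=N^{-1/2}\sum_je^{-i\omega j}e^{i\Theta_{x,j}}$. Multiply (A1) by $e^{i\omega(k-j)}/N$, sum over $j$ and $k$, and take the trace against $\rho$. The terms in $R$ give a nonpositive total, so

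$$
D:=\langle|F_0-F_1|^2\rangle\le\frac{e^t-1}N\sum_j\langle\cos(\Theta_{0,j}-\Theta_{1,j})\rangle\le e^t-1 .
$$

Let $\nu_a\ge0$ be the eigenvalues of $w^{1/2}Tw^{1/2}$. In its eigenbasis,

$$
c(x):=\langle F_x\bar F_0\rangle\propto\sum_{a,b}|F_{ab}|^2\nu_a^{N-x}\nu_b^x ,
$$

which is convex on $0\le x\le N$. The periodic second difference of $c$ is therefore nonnegative except at $x=0$, where it equals $-D$. It sums to zero, so its $\ell^1$ norm is $2D$. Hence $4\sin^2(q/2)\,\hat c(q)\le2(e^t-1)$. Removing the mass and letting $N\to\infty$ gives the claim. ∎

## Appendix B: Multiscale estimate

We prove Proposition 3. Fix $\kappa_1\ne1/2$ with $\kappa<\kappa_1<\min(K,3/4)$. Set $\eta=(\kappa_1-\kappa)/2$ and $\lambda=L^{-2}$. Constants $C$ depend only on $s,K,\kappa,\kappa_1$, while constants $C_L$ may also depend on $L$. We choose $L$ large first, and then $\varepsilon$ small.

### 1. Induction hypothesis

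Tile $\mathbb Z^2$ by nested square *blocks* of side $r_k$. Distances between blocks of one level are measured in the sup norm, in block units. A level-$k$ *link* $\ell$ is a pair of blocks that occupy the same columns and are at distance at least 3. The two blocks are joined by $r_k^3$ bonds, all oriented in the same way, and we define

$$
y_\ell=r_k^{2\kappa-3}\sum_{b\in\ell}e^{i\theta_b}.
$$

A family $\mathcal F$ of $n$ links is *sparse* if its $2n$ blocks are pairwise at distance at least 3. We claim that if $\Sigma_{k-1}\le\varepsilon$, every sparse family at level $k$ satisfies

$$
\Big\langle\prod_{\ell\in\mathcal F}|y_\ell|^2\Big\rangle\le1, \tag{B1}
$$

$$
\Big\langle\exp\Big(\lambda\sum_{\ell\in\mathcal F}|y_\ell|\Big)\Big\rangle\le e^{2\lambda n}. \tag{B2}
$$

Both hold at level 0, where $|y_\ell|=1$.

At any level, (B2) implies a weighted version. Let $w_\ell\ge0$ be summable weights such that the links containing any given block have total weight at most $\lambda/50$. Then

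$$
\Big\langle\exp\sum_\ell w_\ell|y_\ell|\Big\rangle\le\exp\Big(2\sum_\ell w_\ell\Big). \tag{B3}
$$

By monotone convergence, it suffices to check this for finitely many weights of the form $w_\ell=\lambda n_\ell/M$, with $n_\ell$ and $M$ integers. Take $n_\ell$ copies of each link. At most 50 blocks lie within distance 2 of a given link, so each copy conflicts with at most $M$ copies, itself included. Greedy colouring splits the copies into $M$ sparse families. Hölder's inequality with $M$ equal exponents then gives (B3).

Now assume (B1) and (B2) at all levels up to $k$, and suppose $\Sigma_k\le\varepsilon$. Write $r=r_k$, and let $\mathcal F$ be a sparse family of $n$ links at level $k+1$. Each link splits into $L^3$ sublinks $i$ of level $k$, with $y_\ell=L^{2\kappa-3}\sum_iy_i$. Thus

$$
\Big\langle\prod_\ell|y_\ell|^2\Big\rangle=L^{(4\kappa-6)n}\sum_{(i_\ell,j_\ell)}\Big\langle\prod_\ell y_{i_\ell}\bar y_{j_\ell}\Big\rangle. \tag{B4}
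$$

### 2. The imaginary shift

Fix one term of (B4). In each of the $2n$ large blocks, it selects two sub-blocks that carry opposite unit charges. Let $d\in\{0,\dots,L-1\}$ be their distance. If $d\ge4$, place around the centre $u_0$ of each sub-block the profile

$$
\pm2K\log_+\frac{dr}{3\max(|u-u_0|,r)},
$$

where the sign is that of the charge and $|\cdot|$ is the Euclidean norm. Let $h$ be the sum of all these profiles.

The profiles are supported in discs of radius $dr/3$, which are disjoint and share no nearest-neighbour edge. On the selected sub-blocks, $h=\pm2K\log(d/3)$ if $d\ge4$, and $h=0$ otherwise. Each profile has Dirichlet energy at most $4K^2(2\pi\log d+C)$. It therefore contributes at most $-2K\log d+K\log d+C$ to the exponent in (6). With $P=\prod_\ell|y_{i_\ell}||y_{j_\ell}|$, we obtain

$$
\Big|\Big\langle\prod_\ell y_{i_\ell}\bar y_{j_\ell}\Big\rangle\Big|\le C^n\,\langle Pe^{X_h}\rangle\prod_{\text{large blocks}}(1+d)^{-2\kappa_1}. \tag{B5}
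$$

### 3. The cost of the bath

We show that

$$
\langle e^{2X_h/\eta}\rangle\le e^n. \tag{B6}
$$

The function $h$ is bounded by $C_L$, has Lipschitz constant at most $C/r$, and is supported in at most $C_Ln$ level-$k$ blocks. Hence $2X_h/\eta=\sum_bv_b\cos\theta_b$, where

$$
0\le v_b\le C_L\,\alpha|b|^{-1-s}\min(1,|b|^2/r^2),
$$

and $v_b=0$ unless $b$ has an endpoint in the support of $h$. Bonds of length at most 2 have total weight at most $C_L\alpha n$.

Assign every other bond to the highest level $j\le k$ at which it belongs to a link. All bonds of that link are then assigned to the same level. Replace each $v_b$ by its maximum over the link. This can only increase the left side of (B6), since products of cosines have nonnegative expectation. A level-$j$ link now contributes at most $w_\ell|y_\ell|$ to the exponent, with $w_\ell=r_j^{3-2\kappa}\max_{b\in\ell}v_b$. There are two cases.

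- For $j<k$, the two blocks are at distance less than $3L$, so $w_\ell\le C_Lg_j(r_j/r)^2$. Each block belongs to at most $6L$ such links, and at most $C_Ln(r/r_j)^2$ links have nonzero weight.
- For $j=k$, a link whose blocks are at distance $D$ has $w_\ell\le C_Lg_kD^{-1-s}$. Its weight vanishes unless it contains one of the $C_Ln$ blocks that meet the support of $h$.

In both cases, the weight per block is at most $C_Lg_j$ and the total weight is at most $C_Lg_jn$. Apply Hölder's inequality across levels, with exponents $\Sigma_k/g_j$. The rescaled weight per block is at most $C_L\varepsilon$, which is below $\lambda/50$ for small $\varepsilon$. We may therefore use (B3) at each level, and find

$$
\langle e^{2X_h/\eta}\rangle\le e^{C_L\Sigma_kn}.
$$

For small $\varepsilon$, this proves (B6).

### 4. Closing the induction

The families $\{i_\ell\}$ and $\{j_\ell\}$ are each sparse at level $k$. Cauchy–Schwarz and (B1) give $\langle P\rangle\le1$. Similarly, (B2) and $|y|^4\le24\lambda^{-4}e^{\lambda|y|}$ give $\langle P^2\rangle\le(CL^8)^n$. By Hölder's inequality and (B6),

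$$
\langle Pe^{X_h}\rangle\le\langle P\rangle^{1-\eta}\langle P^2\rangle^{\eta/2}\langle e^{2X_h/\eta}\rangle^{\eta/2}\le(CL^{4\eta})^n .
$$

It remains to sum the distance factors in (B5). Two sublinks of one link have the same horizontal offset $X$ at both ends, and independent vertical offsets. The sum for one link is therefore at most

$$
L^3\sum_{|X|<L}\Big[\sum_{|Y|<L}\big(1+\max(|X|,|Y|)\big)^{-2\kappa_1}\Big]^2\le CL^{6-4\kappa_1}.
$$

Indeed, the bracket is at most $CL^{1-2\kappa_1}$ if $\kappa_1<1/2$, and at most $C(1+|X|)^{1-2\kappa_1}$ if $\kappa_1>1/2$. In the second case, the sum over $X$ uses $\kappa_1<3/4$.

Inserting these bounds into (B4) gives

$$
\Big\langle\prod_\ell|y_\ell|^2\Big\rangle\le\big(CL^{4\kappa-4\kappa_1+4\eta}\big)^n=(CL^{-4\eta})^n\le1
$$

for large $L$. This is (B1) at level $k+1$.

To obtain (B2), apply (B3) at level $k$ with weight $2\lambda L^{2\kappa-3}$ on every sublink of a subfamily $\mathcal G\subseteq\mathcal F$. The weight per block is $2\lambda L^{2\kappa-2}$, which is below $\lambda/50$ for large $L$. Hence

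$$
\Big\langle\exp\Big(2\lambda\sum_{\ell\in\mathcal G}|y_\ell|\Big)\Big\rangle\le\exp\big(4L^{2\kappa-2}|\mathcal G|\big)\le e^{|\mathcal G|}.
$$

Now use $e^{\lambda|y|}\le1+\lambda|y|e^{\lambda|y|}$ and expand the product over $\mathcal F$. Cauchy–Schwarz and (B1) at level $k+1$ give

$$
\Big\langle\exp\Big(\lambda\sum_{\ell\in\mathcal F}|y_\ell|\Big)\Big\rangle\le\sum_{\mathcal G\subseteq\mathcal F}(\lambda\sqrt e)^{|\mathcal G|}=(1+\lambda\sqrt e)^n\le e^{2\lambda n}.
$$

The choices of $L$ and $\varepsilon$ did not depend on $k$, so the induction is complete.

### 5. Pointwise bound

Apply (B1) to a single level-$k$ link whose blocks are at distance 3. It shows that the average of $\mathcal C(0,|b|)$ over the bonds of this link is at most $r_k^{-2\kappa}$. All terms are nonnegative, and at least a third of the bonds have odd length. Some odd $\tau_0<4r_k$ therefore satisfies $\mathcal C(0,\tau_0)\le3r_k^{-2\kappa}$.

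By reflection positivity in time, the matrix $\mathcal C(0,\tau+\tau'-1)$, with $\tau,\tau'\ge1$, is positive semidefinite. Its entries are bounded, so $\mathcal C(0,\tau)=\int_{-1}^1\xi^{\tau-1}d\nu(\xi)$ for a positive measure $\nu$. Since $\tau_0$ is odd, $\mathcal C(0,\tau)\le\mathcal C(0,\tau_0)$ for all $\tau\ge\tau_0$.

Finally, $m^2\le\mu_S(\{\omega=0\})$, and the right-hand side is the Cesàro limit of $\mathcal C(0,\tau)$. Thus $m^2\le3r_k^{-2\kappa}$. ∎
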